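\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sh}{sh}

\numberwithin{equation}{section}

\begin{document}

\title[Representability by permuting equivalences]{Representability of finite lattices\\ by permuting equivalences\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that no algorithm recognizes the finite lattices that are isomorphic to lattices of permuting equivalence relations. It is likewise undecidable whether a finite lattice embeds in the subgroup lattice of an Abelian group, in a complemented modular lattice, in the lattice of group varieties, or in the subvariety lattice of a monoid variety whose free objects have permuting fully invariant congruences.
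\end{abstract}

\maketitle

\section{Introduction and summary}
\label{Sec: introduction}

This article deals with lattices of permuting equivalence relations, among them the lattices that come from varieties of groups and monoids. We first recall the general notions.

Equivalences $\alpha$ and $\beta$ on a set \emph{permute} if their relational products $\alpha\beta$ and $\beta\alpha$ are equal; the product is then the join of $\alpha$ and $\beta$. A \emph{type~$1$ representation} of a lattice on a set $\Omega$ is an embedding in the lattice of equivalences on $\Omega$ whose image consists of pairwise permuting relations. A lattice that has such a representation is called \emph{linear}. Lattices of subspaces, submodules and normal subgroups are linear. J\'onsson~\cite{Jonsson-53} proved that every linear lattice satisfies the Arguesian identity, and hence is modular.

J\'onsson's theorem is the main reason for studying permutability in the theory of varieties. A variety is called $fi$-\emph{permutable} if the fully invariant congruences on each of its free objects permute. A monoid variety is \emph{almost $fi$-permutable} if this is required only of the congruences below the least semilattice congruence. Gusev and Vernikov~\cite{Gusev-Vernikov-21} classified the monoid varieties of both kinds. They found that the subvariety lattice of a non-group $fi$-permutable monoid variety is distributive, while in the group case their conclusion is the Arguesian law. One would like to know exactly what permutability imposes on a lattice. Which lattices occur inside the subvariety lattices of $fi$-permutable varieties and, first of all, which lattices are linear?

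The last question goes back to~\cite{Jonsson-53}. J\'onsson characterized linear lattices by an infinite system of quasi-identities~\cite{Jonsson-59a} and showed that the Arguesian law suffices for lattices of length at most~4~\cite{Jonsson-59b}. Haiman developed a proof theory for linear lattices~\cite{Haiman-85}. He also found non-linear Arguesian lattices and showed that no finite system of quasi-identities defines linearity~\cite{Haiman-91}. Non-finite axiomatizability for lattices of normal subgroups is due to Herrmann and Poguntke~\cite{Herrmann-Poguntke-74}; for recent work in this direction, see Freese and Lipparini~\cite{Freese-Lipparini-24} and Herrmann~\cite{Herrmann-25}. These results leave room for an effective criterion of linearity for finite lattices. We show that there is no such criterion.

Throughout, $p$ is an arbitrary fixed prime, $\mathbb F_p$ is the field with $p$ elements and $\Sub(A)$ is the subspace lattice of a vector space $A$. Finite lattices are given by their operation tables. The principal result of the article reads as follows.

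\begin{theorem}
\label{Th: linear}
It is undecidable whether a finite lattice is linear. Moreover, there is no algorithm that halts on every finite lattice, accepts all lattices embeddable in $\Sub(\mathbb F_p^n)$ for some $n$, and rejects all non-linear lattices.
\end{theorem}

Thus no sentence of first-order or even second-order logic singles out the linear lattices among the finite ones. Our second theorem answers the question about varieties in the same way.

\begin{theorem}
\label{Th: varieties}
Each of the following properties of a finite lattice is undecidable:
\begin{itemize}
\item[(i)] to embed in the subvariety lattice of some $fi$-permutable monoid variety;
\item[(ii)] to embed in the subvariety lattice of some almost $fi$-permutable monoid variety;
\item[(iii)] to embed in the lattice of all group varieties.
\end{itemize}
\end{theorem}

By contrast, every finite lattice embeds in the lattice of all monoid varieties (Gusev and Lee~\cite{Gusev-Lee-20}). Theorem~\ref{Th: linear} also covers several other classical representation problems for modular lattices.

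\begin{corollary}
\label{Cor: classes}
For each of the following classes, it is undecidable whether a finite lattice embeds in a member of the class:
\begin{itemize}
\item[(i)] subspace lattices of vector spaces over a given field of positive characteristic;
\item[(ii)] subgroup lattices of Abelian groups;
\item[(iii)] normal subgroup lattices of groups;
\item[(iv)] congruence lattices of algebras with permuting congruences;
\item[(v)] complemented modular lattices.
\end{itemize}
This remains true if the spaces in~\textup{(i)} are required to be finite-dimensional and the groups, algebras and lattices in~\textup{(ii)--(v)} to be finite.
\end{corollary}

Pudl\'ak and T\r{u}ma~\cite{Pudlak-Tuma-80} proved that every finite lattice is isomorphic to a lattice of equivalences on a finite set. Permuting equivalences behave differently, even for lattices of subspaces.

\begin{corollary}
\label{Cor: finite sets}
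\quad
\begin{itemize}
\item[(i)] There is no computable function $f$ such that, for all $n$, every sublattice $M$ of $\Sub(\mathbb F_p^n)$ has a type~$1$ representation on at most $f(|M|)$ points.
\item[(ii)] Some finite lattice of subspaces of a vector space over $\mathbb F_p$ has no type~$1$ representation on a finite set.
\end{itemize}
\end{corollary}

The closest earlier undecidability results concern lattices given by \emph{generators and relations}. Hutchinson~\cite{Hutchinson-73} and Lipshitz~\cite{Lipshitz-74} proved the unsolvability of word problems for modular lattices and projective geometries, and Herrmann, Tsukamoto and Ziegler~\cite{HTZ-16} treated the consistency problem. In those reductions a semigroup or a group is placed in the coordinate ring of a frame. The generated lattice is then at least as large as that semigroup or group, so the method gives no control of its size. Representability of finite algebras given by tables is known to be undecidable for relation algebras (Hirsch and Hodkinson~\cite{Hirsch-Hodkinson-01}). The recent preprint~\cite{OpenAI-26} establishes the undecidability of a different lattice property, that of being the full congruence lattice of a finite algebra.

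The new ingredient here is an encoding of a system of operator equations in a lattice of subspaces whose size is bounded in terms of the equations alone. The unknown operators appear as holonomy along long cycles of a graph. The subspaces are chosen so that a sum taken along a long cycle contains the image of the corresponding operator, whatever that operator is. The lattice therefore does not record the operators, although each of its type~1 representations must supply them. Given the bound on size, it is enough to test a finite list of finite lattices. A similar passage to a finite list of test objects was used for semigroups by Hall, Kublanovskii, Margolis, Sapir and Trotter~\cite{HKMST-97}.

There are six further sections. Section~\ref{Sec: preliminaries} collects notation and known facts. In Section~\ref{Sec: auxiliary results} we attach a lattice configuration to each semigroup quasi-identity. Section~\ref{Sec: non-linear} shows that the configuration of a valid quasi-identity occurs in no linear lattice. Section~\ref{Sec: subspaces} realizes the configuration of an invalid one in a lattice of subspaces of bounded size. The theorems and corollaries are deduced in Section~\ref{Sec: proof of main results}, and Section~\ref{Sec: related} discusses related questions.

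\section{Preliminaries}
\label{Sec: preliminaries}

Linear lattices are modular, and we use the modular law freely. Sublattices and finite direct products of linear lattices are linear; a product is represented on the product of the underlying sets.

Our source of undecidability is the following known result.

\begin{lemma}[{Gurevich~\cite{Gurevich-66}; see also Gurevich and Lewis~\cite{Gurevich-Lewis-84}}]
\label{Lem: Gurevich}
No decidable set of semigroup quasi-identities contains all quasi-identities that fail in some finite semigroup and omits all quasi-identities that hold in every semigroup.\qed
\end{lemma}

Maps are composed from right to left, and $[g,g']=gg'g^{-1}g'^{-1}$ for elements of a group. Let $F$ be an Abelian group with a chain of subgroups
$$
F=F^0\supseteq F^1\supseteq F^2\supseteq F^3=0.
$$
An automorphism $g$ of $F$ is \emph{unitriangular} if $(g-1)F^{i-1}\subseteq F^i$ for $i=1,2,3$. In this case $g-1$ induces homomorphisms
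$$
t(g)\colon F/F^1\to F^1/F^2\quad\text{and}\quad s(g)\colon F^1/F^2\to F^2.
$$
Any product of three maps of the form $g-1$ is zero. Hence direct multiplication gives the next lemma.

\begin{lemma}
\label{Lem: unitriangular}
If $g$ and $g'$ are unitriangular, then $t(gg')=t(g)+t(g')$ and $s(gg')=s(g)+s(g')$. The map $[g,g']-1$ is the projection $F\to F/F^1$ followed by $s(g)t(g')-s(g')t(g)$.\qed
\end{lemma}

In particular, $t$ and $s$ are invariant under conjugation by unitriangular automorphisms. When a group acts on $F$ by such automorphisms, we apply the symbols $t$ and $s$ to elements of the group as well.

Graphs have no loops or multiple edges, and a \emph{triangle} is a triple of pairwise adjacent vertices. For a connected graph $\Gamma$ with a base vertex, $\pi(\Gamma)$ denotes the fundamental group of the complex obtained by filling in all triangles of $\Gamma$. Walks, like maps, are composed from right to left. A closed walk at an arbitrary vertex represents an element of $\pi(\Gamma)$ up to conjugacy.

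A \emph{flat connection} on $\Gamma$ consists of Abelian groups $F_v$, one for each vertex, and isomorphisms $g_{uv}\colon F_u\to F_v$ for adjacent $u,v$, such that $g_{vu}=g_{uv}^{-1}$ and $g_{vw}g_{uv}=g_{uw}$ for every triangle $u,v,w$. The product of these maps along a walk is the \emph{holonomy} of the walk. Holonomy defines an action of $\pi(\Gamma)$ on the group at the base vertex. Conversely, every action $\rho$ of $\pi(\Gamma)$ on an Abelian group $F$ comes from a flat connection in which all $F_v$ equal $F$ and all $g_{uv}$ lie in the image of $\rho$. To see this, choose a spanning tree and let $g_{uv}$ be the value of $\rho$ on the loop determined by the edge from $u$ to $v$.

\section{Auxiliary results}
\label{Sec: auxiliary results}

In Sections~\ref{Sec: auxiliary results}--\ref{Sec: subspaces}, $\varphi$ is a fixed semigroup quasi-identity. All constructions of the present section are effective in $\varphi$.

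\subsection{The group $G$}
\label{Subsec: group}
Introduce a letter for each non-empty prefix of each word in $\varphi$, and identify the letters that the premises declare equal. This turns $\varphi$ into an equivalent quasi-identity whose premises have the form $\xi_i\xi_j=\xi_k$ and whose conclusion is an equality $\xi=\xi'$ of two letters. Add three new letters $\xi_1,\xi_2,\xi_3$ and the premises $\xi\xi_3=\xi_1$ and $\xi'\xi_3=\xi_2$. Let $\xi_1,\dots,\xi_m$ be all the letters, and let $\Sigma$ be the set of triples $(i,j,k)$ such that $\xi_i\xi_j=\xi_k$ is now a premise.

Let $G$ be the group with generators $a_0,\dots,a_m,b_0,\dots,b_m$ and relations
\begin{align*}
&[a_0,a_i]=1,\quad[b_i,a_0]=[b_0,a_i]&&(1\le i\le m),\\
&[b_i,a_j]=[b_0,a_k]&&((i,j,k)\in\Sigma).
\end{align*}
Put $c_1=a_0$, $c_2=b_0$ and $c_3=a_1a_2^{-1}$. The next lemma uses Mal'cev's idea~\cite{Malcev-60} of expressing multiplication by commutators of unitriangular matrices.

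\begin{lemma}
\label{Lem: group}
\quad
\begin{itemize}
\item[(i)] Let $\varphi$ hold in all semigroups. If $G$ acts by unitriangular automorphisms so that $s(c_1)=0$, $t(c_1)$ is surjective and $s(c_2)$ is injective, then $t(c_3)=0$.
\item[(ii)] Let $\varphi$ fail in a semigroup $S$. Then there are a vector space $U$ over $\mathbb F_p$, finite if $S$ is finite, a non-zero idempotent $e\in\End U$ and an action of $G$ on $U^3$ by lower unitriangular matrices over $\End U$ such that the pair $(t,s)$ takes the values $(1,0)$, $(0,1)$ and $(e,0)$ at $c_1$, $c_2$ and $c_3$, respectively.
\end{itemize}
\end{lemma}

In~(ii), $F^i$ consists of the columns whose first $i$ entries vanish, so $t$ and $s$ are the matrix entries $(2,1)$ and $(3,2)$.

\begin{proof}
(i) Put $t_i=t(a_i)$ and $s_i=s(b_i)$. Since $s(a_0)=0$, Lemma~\ref{Lem: unitriangular} and the relation $[a_0,a_i]=1$ give $s(a_i)t_0=0$. As $t_0$ is surjective, $s(a_i)=0$. The remaining relations now give $s_it_0=s_0t_i$ for all $i$ and $s_it_j=s_0t_k$ for $(i,j,k)\in\Sigma$.

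The image of $s_i$ equals that of $s_it_0$ and so lies in the image of $s_0$. As $s_0$ is injective, $s_i=s_0\varepsilon_i$ for an endomorphism $\varepsilon_i$ of $F^1/F^2$, and $t_i=\varepsilon_it_0$. For $(i,j,k)\in\Sigma$ we get $s_0\varepsilon_i\varepsilon_jt_0=s_0\varepsilon_kt_0$, whence $\varepsilon_i\varepsilon_j=\varepsilon_k$. Since $\varphi$ holds in the endomorphism semigroup of $F^1/F^2$, the letters $\xi$ and $\xi'$ receive the same value under $\xi_i\mapsto\varepsilon_i$. Therefore $\varepsilon_1=\varepsilon_2$ and $t(c_3)=t_1-t_2=0$.

\smallskip

(ii) Let $U$ have the monoid $S^1$ as a basis. Then $S$ embeds in $\End U$, so the letters $\xi_4,\dots,\xi_m$ have values in $\End U$ that satisfy the original premises and give different values $\varepsilon,\varepsilon'$ to $\xi,\xi'$. Choose $\varepsilon_3$ so that $e=(\varepsilon-\varepsilon')\varepsilon_3$ is a projection onto the image of $\varepsilon-\varepsilon'$. Put $\varepsilon_1=\varepsilon\varepsilon_3$, $\varepsilon_2=\varepsilon'\varepsilon_3$ and $\varepsilon_0=1$, and let $\varepsilon_i$ be the value of $\xi_i$ for $i\ge4$. By Lemma~\ref{Lem: unitriangular}, the assignment
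$$
a_i\mapsto\begin{pmatrix}1&0&0\\ \varepsilon_i&1&0\\0&0&1\end{pmatrix},\qquad
b_i\mapsto\begin{pmatrix}1&0&0\\0&1&0\\0&\varepsilon_i&1\end{pmatrix}
$$
respects the relations of $G$. It has the required values at $c_1,c_2,c_3$.
\end{proof}

\subsection{The graph $\Gamma$}
\label{Subsec: graph}
By a \emph{square} we mean a closed walk $v_0,v_1,v_2,v_3,v_4=v_0$ through four different vertices.

\begin{lemma}
\label{Lem: graph}
One can construct a finite connected graph $\Gamma$ with squares $Q_1,Q_2,Q_3$ and identify $\pi(\Gamma)$ with $G$ so that:
\begin{itemize}
\item[(i)] $Q_j$ represents a conjugate of $c_j$ for $j=1,2,3$;
\item[(ii)] every closed walk of length at most $15$ represents an element of the normal closure of $\{c_1,c_2,c_3\}$;
\item[(iii)] every edge lies in a triangle, and every vertex $v$ has a neighbour that is adjacent to all other neighbours of $v$.
\end{itemize}
\end{lemma}

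\begin{proof}
Take the presentation complex of $G$, attach three additional discs along $c_1,c_2,c_3$, and triangulate. Let $K_0$ be the resulting 2-dimensional simplicial complex and $K_1$ its tenth barycentric subdivision. Along an edge of $K_1$, each barycentric coordinate of $K_0$ changes by at most $(2/3)^{10}<1/45$. Every point has a coordinate that is at least $1/3$. Hence a closed walk of length at most 15 in $K_1$ stays in the open star of a vertex of $K_0$, and is contractible in $K_1$.

In the interior of each additional disc choose two triangles of $K_1$ with a common edge. Remove the interiors of this edge and of the two triangles. Let $K$ be the remaining complex, and let $Q_1,Q_2,Q_3$ be the suitably oriented boundaries of the holes. The presentation complex is a deformation retract of $K$. So $K$ has fundamental group $G$, and~(i) holds. Filling in the holes factors out the normal closure of $\{c_1,c_2,c_3\}$, which proves~(ii). In a barycentric subdivision, any three pairwise adjacent vertices span a simplex, and this property passes to $K$. Thus the 1-skeleton $\Gamma_0$ of $K$ satisfies $\pi(\Gamma_0)=G$, (i) and~(ii).

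Finally, replace each vertex of $\Gamma_0$ by two copies. Declare two different copies adjacent if their originals are equal or adjacent. The resulting graph $\Gamma$ satisfies~(iii). Every walk in $\Gamma$ can be moved across triangles into a fixed copy of $\Gamma_0$, so the projection onto $\Gamma_0$ induces an isomorphism of fundamental groups. The projection does not increase lengths of walks. Hence (i) and~(ii) persist if the squares are taken in the fixed copy.
\end{proof}

Let $P$ be the vertex set of $\Gamma$ and $\dist$ the distance in $\Gamma$.

\subsection{Closed sets and configurations}
\label{Subsec: configurations}
Elements of $P\times\{1,2,3\}$ are called \emph{positions}. The \emph{shadow} of a position is defined by
\begin{align*}
\sh(v,1)&=\{(w,2)\mid 3\le\dist(v,w)\le4\}\cup\{(w,3)\mid\dist(v,w)\ge2\},\\
\sh(v,2)&=\{(w,3)\mid\dist(v,w)\ge6\},\\
\sh(v,3)&=\varnothing.
\end{align*}
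For a set $C$ of positions, $\sh C$ is the union of the shadows of its elements. We call $C$ \emph{closed} if $\sh C\subseteq C$ and $(v,i)\in C$ implies $(v,j)\in C$ for all $j>i$. The closed sets form a finite lattice $\mathcal D$ under union and intersection.

The shadow of any set is closed. Indeed, if $(w,2)\in\sh(v,1)$, then $(w,3)\in\sh(v,1)$, and $\sh(w,2)\subseteq\sh(v,1)$ by the triangle inequality. Since also $\sh(v,2)\subseteq\sh(v,1)$, the following sets are closed:
\begin{align*}
N_v&=\sh(v,1),&X_v&=N_v\cup\{(v,1),(v,2),(v,3)\},\\
N'_v&=\sh(v,2),&X'_v&=N'_v\cup\{(v,2),(v,3)\},\\
Z_i&=\{(w,j)\mid w\in P,\ j>i\},&Y_{v,i}&=Z_i\cup\{(v,i)\}.
\end{align*}
Here $0\le i\le3$ for $Z_i$ and $1\le i\le3$ for $Y_{v,i}$. We will often use two immediate facts about different vertices $u$ and $v$:
\begin{itemize}
\item if $u$ and $v$ are adjacent, then $X_u$ contains no position $(v,i)$;
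\item if $\dist(u,v)\le2$, for instance if $u$ and $v$ lie on a square, then $X_u$ contains neither $(v,1)$ nor $(v,2)$, and $X'_u$ contains no position $(v,i)$.
\end{itemize}

A \emph{$\varphi$-configuration} in a lattice $M$ consists of the following data:
\begin{itemize}
\item a lattice homomorphism $\mathcal D\to M$, whose values at the sets above are denoted by $n_v$, $x_v$, $n'_v$, $x'_v$, $z_i$ and $y_{v,i}$;
\item elements $d_1,d_2,d_3$ of $M$;
\item elements $h_{uv}=h_{vu}$ and $h'_{uv}=h'_{vu}$ of $M$ for each edge $uv$ of $\Gamma$.
\end{itemize}
The data must satisfy nine conditions. The first five are imposed for all ordered pairs $u,v$ of adjacent vertices and all $i=1,2,3$:
\begin{align}
\label{C1}
&n_u\le h_{uv}\le x_u\vee x_v,\qquad x_u\le x_v\vee h_{uv};\\
\label{C2}
&x_u\wedge(h_{uv}\vee z_i)\le n_u\vee z_i;\\
\label{C3}
&x_u\wedge(h_{uv}\vee h_{vw}\vee h_{wu})\le n_u\quad\text{for every triangle}\ u,v,w;\\
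\label{C4}
&(y_{u,i}\vee y_{v,i})\wedge h_{uv}\le d_i,\qquad y_{u,i}\wedge d_i\le z_i;\\
\label{C5}
&n'_u\le h'_{uv}\le h_{uv},\qquad x'_u\le x'_v\vee h'_{uv}.
\end{align}
In each of the other four, $v_0,\dots,v_4$ is the indicated square, $h_j=h_{v_{j-1}v_j}$ and $h'_j=h'_{v_{j-1}v_j}$:
\begin{align}
\label{S1}
&x'_{v_0}\wedge(h'_1\vee h'_2\vee h'_3\vee h'_4)\le n'_{v_0}&&\text{for}\ Q_1;\\
\label{S2}
&x'_{v_0}\le h_1\vee h_2\vee h_3\vee h_4\vee z_2&&\text{for}\ Q_1;\\
\label{S3}
&x'_{v_0}\wedge\bigl(x'_{v_2}\vee((h'_1\vee h'_2)\wedge(h'_3\vee h'_4))\bigr)\le z_2&&\text{for}\ Q_2;\\
\label{S4}
&x_{v_0}\nleq x_{v_2}\vee\bigl((h_1\vee h_2\vee z_2)\wedge(h_3\vee h_4\vee z_2)\bigr)&&\text{for}\ Q_3.
\end{align}
Since $Z_3=\varnothing$, the case $i=3$ of~\eqref{C2} says that $x_u\wedge h_{uv}\le n_u$. Whether a given finite lattice contains a $\varphi$-configuration can be checked by exhaustive search.

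\section{Certain non-linear lattices}
\label{Sec: non-linear}

The aim of this section is the following statement.

\begin{proposition}
\label{Prop: non-linear}
If $\varphi$ holds in all semigroups, then no linear lattice contains a $\varphi$-configuration.
\end{proposition}

Let $M$ be a lattice of permuting equivalences on a set $\Omega$ with a $\varphi$-configuration. Fix a point $o\in\Omega$ and write $[a]$ for the $a$-class of $o$. By permutability, $\alpha\,(a\vee b)\,\beta$ implies $\alpha\,a\,\gamma\,b\,\beta$ for some point $\gamma$. All relations below that involve only images of closed sets already hold in $\mathcal D$, where they follow from the definitions and the two facts noted in Subsection~\ref{Subsec: configurations}.

Put $F_v=[x_v]/n_v$ and denote the class of $o$ in $F_v$ by $0$. Let $\equiv_i$ be the equivalence on $F_v$ induced by $n_v\vee z_i$. Thus $\equiv_0$ is universal and $\equiv_3$ is equality.

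\begin{lemma}
\label{Lem: transport}
For adjacent $u$ and $v$, the relation $h_{uv}$ induces a bijection $g_{uv}\colon F_u\to F_v$ with inverse $g_{vu}$. It preserves $0$ and all the relations $\equiv_i$.
\end{lemma}

\begin{proof}
Let $\alpha\in[x_u]$. By~\eqref{C1}, there is $\beta\in[x_v]$ with $\alpha\,h_{uv}\,\beta$. Let $\alpha',\beta'$ be another such pair, and suppose that $\alpha\,(n_u\vee z_i)\,\alpha'$ with $i\ge1$. Then $\beta$ and $\beta'$ are related by $x_v\wedge(h_{uv}\vee z_i)$, hence by $n_v\vee z_i$ in view of~\eqref{C2}. The case $i=3$ shows that $g_{uv}$ is well defined. The remaining assertions follow at once.
\end{proof}

Let $T$ be an edge or a triangle, regarded as a set of vertices. Write $x_T=\bigvee_{v\in T}x_v$ and $n_T=\bigvee_{v\in T}n_v$, and use the same notation for other sets of vertices. For $\gamma\in[x_T]$ and $v\in T$, there is a point of $[x_v]$ related to $\gamma$ by $x_{T\setminus v}\vee n_v$. Since $x_v\wedge(x_{T\setminus v}\vee n_v)=n_v$, its class in $F_v$ is uniquely determined. We call this class the \emph{$v$-coordinate} $\gamma_v$ of $\gamma$.

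Two points have the same coordinates exactly when they are related by
$$
\bigwedge_{v\in T}(x_{T\setminus v}\vee n_v)=n_T.
$$
Every tuple of coordinates occurs. Indeed, given $\gamma\in[x_T]$ and $\alpha\in[x_v]$, choose $\gamma'$ with $\gamma\,x_v\,\gamma'\,x_{T\setminus v}\,\alpha$. Then $\gamma'_v$ is the class of $\alpha$, and the other coordinates of $\gamma'$ are those of $\gamma$.

The next proof is a version of the classical construction of addition from a frame; compare Herrmann~\cite{Herrmann-87}.

\begin{lemma}
\label{Lem: addition}
The sets $F_v$ can be made Abelian groups with zero $0$ so that:
\begin{itemize}
\item[(i)] the maps $g_{uv}$ form a flat connection;
\item[(ii)] if $u,v$ are adjacent and $\eta\in[x_u\vee x_v]$, then the points of $[x_v]$ that are $h_{uv}$-related to $\eta$ represent $g_{uv}\eta_u+\eta_v$;
\item[(iii)] each $\equiv_i$ is a congruence on $F_v$.
\end{itemize}
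\end{lemma}

\begin{proof}
By~\eqref{C1} and~\eqref{C2}, the rule in~(ii) defines a binary operation on $F_v$ for each neighbour $u$ of $v$. We compare these operations inside a triangle $T=\{u,v,w\}$.

Put $h=h_{uv}\vee h_{vw}\vee h_{wu}$ and $H=[x_T]/h$. By~\eqref{C1} and~\eqref{C3}, we have $x_u\vee h=x_T$ and $x_u\wedge h=n_u$. So the natural map $F_u\to H$ is a bijection, and the same holds for $v$ and $w$. Identify the three sets with $H$. The maps $g_{uv}$, $g_{vw}$ and $g_{uw}$ all become the identity, whence $g_{vw}g_{uv}=g_{uw}$.

Let $\sigma(f,f',f'')\in H$ be the $h$-class of a point with $u$-, $v$- and $w$-coordinates $f,f',f''$. It is well defined because $n_T\le h$. Clearly,
\begin{equation}
\label{units}
\sigma(f,0,0)=\sigma(0,f,0)=\sigma(0,0,f)=f.
\end{equation}
We claim that $\sigma(f,f',f'')$ depends only on $\sigma(f,f',0)$ and $f''$. Let $\gamma,\gamma'\in[x_T]$ have the same $w$-coordinate. Choose $\eta,\eta'\in[x_u\vee x_v]$ that are $x_w$-related to $\gamma,\gamma'$, respectively. Their coordinates are those of $\gamma,\gamma'$ with the last one replaced by $0$. Suppose that $\eta\,h\,\eta'$. By modularity,
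$$
h\wedge(x_u\vee x_v)=h\wedge(x_u\vee h_{uv})=h_{uv},
$$
so $\eta\,h_{uv}\,\eta'$. Hence $\gamma$ and $\gamma'$ are related by
$$
(h_{uv}\vee x_w)\wedge(x_u\vee x_v\vee n_w)=h_{uv}\vee n_w\le h.
$$
This proves the claim. By symmetry, it holds for the other two pairs of coordinates too.

The claim and~\eqref{units} give
$$
\sigma(f,f',0)=\sigma(f,0,f')=\sigma(0,f,f')=\sigma(f',f,0).
$$
Thus all the operations defined by the edges of $T$ coincide with one commutative operation $+$ on $H$, which has zero $0$. Applying the claim again, we obtain
$$
(f+f')+f''=\sigma(f,f',f'')=f+(f'+f'').
$$
If $\alpha\in[x_u]$ represents $f$, then~\eqref{C1} gives a point $\eta$ with $o\,h_{uv}\,\eta\,x_v\,\alpha$, and $f+\eta_v=0$. So $H$ is an Abelian group.

By Lemma~\ref{Lem: graph}(iii), all neighbours of $v$ define the same group operation on $F_v$, and every $g_{uv}$ is an isomorphism. This proves (i) and~(ii).

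For~(iii), let $\eta,\eta'\in[x_u\vee x_v]$ have $\equiv_i$-related coordinates, where $i\ge1$. These points are related by
$$
(x_v\vee n_u\vee z_i)\wedge(x_u\vee n_v\vee z_i)=n_u\vee n_v\vee z_i\le h_{uv}\vee z_i.
$$
By~(ii) and~\eqref{C2}, we get $g_{uv}\eta_u+\eta_v\equiv_i g_{uv}\eta'_u+\eta'_v$. Together with Lemma~\ref{Lem: transport}, this proves~(iii).
\end{proof}

Put $F_v^i=\{f\in F_v\mid f\equiv_i0\}$. These subgroups form a chain from $F_v^0=F_v$ to $F_v^3=0$, and the connection preserves them.

\begin{lemma}
\label{Lem: holonomy}
The holonomy of every closed walk is unitriangular.
\end{lemma}

\begin{proof}
Let $v_0,\dots,v_k=v_0$ be the walk and $f\in F_{v_0}^{i-1}$. Let $\alpha_j\in[x_{v_j}]$ represent the image of $f$ after $j$ steps. Since $x_v\wedge(n_v\vee z_{i-1})\le y_{v,i}\vee n_v$, there are points $\beta_j\in[y_{v_j,i}]$ with $\beta_j\,n_{v_j}\,\alpha_j$. The points $\beta_{j-1}$ and $\beta_j$ are related by $y_{v_{j-1},i}\vee y_{v_j,i}$ and by $h_{v_{j-1}v_j}$. By~\eqref{C4}, they are related by $d_i$. Hence $\beta_0$ and $\beta_k$ are related by $y_{v_0,i}\wedge d_i\le z_i$. Therefore $\alpha_0\,(n_{v_0}\vee z_i)\,\alpha_k$, that is, the holonomy fixes $f$ modulo $F_{v_0}^i$.
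\end{proof}

\begin{lemma}
\label{Lem: squares}
Let $g$ be the holonomy of the square $Q_j=(v_0,\dots,v_4)$.
\begin{itemize}
\item[(i)] If $j=1$, then $s(g)=0$.
\item[(ii)] If $j=1$, then $t(g)$ is surjective.
\item[(iii)] If $j=2$, then $s(g)$ is injective.
\item[(iv)] If $j=3$ and $t(g)=0$, then every point of $[x_{v_0}]$ is related to $o$ by the right-hand side of~\eqref{S4}.
\end{itemize}
\end{lemma}

\begin{proof}
Since $x_v\wedge(n_v\vee z_1)=x'_v\vee n_v$, the elements of $F_v^1$ are exactly those represented by points of $[x'_v]$. By~\eqref{C5}, if $\alpha\in[x'_u]$ represents $f$, then $g_{uv}f$ is represented by a point of $[x'_v]$ that is $h'_{uv}$-related to $\alpha$.

\smallskip

(i) For $f\in F^1_{v_0}$, the elements $f$ and $gf$ are represented by points of $[x'_{v_0}]$ related by $h'_1\vee h'_2\vee h'_3\vee h'_4$. By~\eqref{S1}, $gf=f$.

\smallskip

(ii) Let $Q$ be the vertex set of the square. For $v\in Q$ we have
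$$
x_v\wedge(x_{Q\setminus v}\vee n_v\vee z_2)\le n_v\vee z_2.
$$
So each $\gamma\in[x_Q\vee z_2]$ has a well-defined coordinate $\bar\gamma_v\in F_v/F_v^2$, represented by any point of $[x_v]$ that is related to $\gamma$ by $x_{Q\setminus v}\vee n_v\vee z_2$.

Let $uv$ be a side of the square, and let $\gamma,\gamma'\in[x_Q\vee z_2]$ be $h_{uv}$-related. Their coordinates at the other two vertices agree, because $h_{uv}\le x_u\vee x_v$. We check that
\begin{equation}
\label{conservation}
g_{uv}\bar\gamma_u+\bar\gamma_v=g_{uv}\bar\gamma'_u+\bar\gamma'_v.
\end{equation}
Put $a=x_{Q\setminus\{u,v\}}\vee z_2$, and choose $\eta,\eta'\in[x_u\vee x_v]$ that are $a$-related to $\gamma,\gamma'$, respectively. Modulo $F_u^2$ and $F_v^2$, the coordinates of $\eta,\eta'$ are those of $\gamma,\gamma'$. The points $\eta$ and $\eta'$ are related by
$$
(h_{uv}\vee a)\wedge(x_u\vee x_v)=h_{uv}\vee(a\wedge(x_u\vee x_v))\le h_{uv}\vee z_2,
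$$
since $a\wedge(x_u\vee x_v)\le n_u\vee n_v\vee z_2$. Now~\eqref{conservation} follows from Lemma~\ref{Lem: addition}(ii) and~\eqref{C2}.

Let $\alpha\in[x'_{v_0}]$ represent an arbitrary $f\in F^1_{v_0}$. By~\eqref{S2}, there is a chain
$$
o\,h_1\,\gamma^1\,h_2\,\gamma^2\,h_3\,\gamma^3\,h_4\,\gamma^4\,z_2\,\alpha,
$$
and it lies in $[x_Q\vee z_2]$. Put $g_k=g_{v_{k-1}v_k}$. By~\eqref{conservation}, for $k\le4$ the $k$th step adds some $f_k$ to the coordinate at $v_{k-1}$ and subtracts $g_kf_k$ from the coordinate at $v_k$. The last step changes nothing. The total change is $f$ at $v_0$ and zero elsewhere. Hence $f_{k+1}=g_kf_k$ for $k=1,2,3$, and $f=(1-g)f_1$ modulo $F^2_{v_0}$. Thus $t(g)$ is surjective.

\smallskip

(iii) Let $\alpha\in[x'_{v_0}]$ represent an element $f\in F^1_{v_0}$ with $gf=f$. Carry $f$ to $v_2$ along the two halves of the square. This gives points $\beta,\beta'\in[x'_{v_2}]$ with $\alpha\,(h'_1\vee h'_2)\,\beta$ and $\alpha\,(h'_3\vee h'_4)\,\beta'$. As $gf=f$, they represent the same element of $F_{v_2}$. So they are related by $x'_{v_2}\wedge n_{v_2}=n'_{v_2}\le h'_3$. Hence $\alpha$ and $\beta$ are related by $(h'_1\vee h'_2)\wedge(h'_3\vee h'_4)$, and the pair $(o,\alpha)$ belongs to the left-hand side of~\eqref{S3}. It follows that $f\in F^2_{v_0}$, as required.

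\smallskip

(iv) Let $\alpha\in[x_{v_0}]$. Carrying its class along the two halves of the square, we obtain $\beta,\beta'\in[x_{v_2}]$ with $\alpha\,(h_1\vee h_2)\,\beta$ and $\alpha\,(h_3\vee h_4)\,\beta'$. Since $t(g)=0$, the map $g$ is the identity modulo $F^2_{v_0}$. Therefore $\beta\,(n_{v_2}\vee z_2)\,\beta'$. So $\alpha$ is related to the point $\beta\in[x_{v_2}]$ by both $h_1\vee h_2\vee z_2$ and $h_3\vee h_4\vee z_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: non-linear}]
Suppose that $M$ as above exists. By Lemmas~\ref{Lem: addition} and~\ref{Lem: holonomy}, holonomy gives a unitriangular action of $G=\pi(\Gamma)$. By Lemma~\ref{Lem: graph}(i), the holonomy of $Q_j$ is conjugate to the action of $c_j$ by an isomorphism that respects the chains of subgroups. Hence Lemma~\ref{Lem: squares}(i)--(iii) supplies the hypotheses of Lemma~\ref{Lem: group}(i), and $t(c_3)=0$. So the conclusion of Lemma~\ref{Lem: squares}(iv) holds. Since the point $o$ was arbitrary, this contradicts~\eqref{S4}.
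\end{proof}

\section{Certain finite lattices of subspaces}
\label{Sec: subspaces}

Here we prove the counterpart of Proposition~\ref{Prop: non-linear}. Its essential feature is that the bound does not depend on the semigroup.

\begin{proposition}
\label{Prop: subspaces}
Let $\varphi$ fail in a semigroup $S$. Then there are a vector space $A$ over $\mathbb F_p$, finite if $S$ is finite, and a sublattice $L$ of $\Sub(A)$ such that $|L|\le p^{39|P|^2}$ and $L$ contains a $\varphi$-configuration.
\end{proposition}

Take $U$, $e$ and the action of $G$ on $F=U^3$ from Lemma~\ref{Lem: group}(ii). Realize the action by a flat connection $(g_{uv})$ on $\Gamma$ as in Section~\ref{Sec: preliminaries}; all $g_{uv}$ are lower unitriangular matrices. Put $A=F^P$. A vector $\mathbf a\in A$ has a component $\mathbf a_v\in F$ at each vertex and an entry $\mathbf a_{v,i}\in U$ at each position. For a set $C$ of positions, $A(C)$ is the space of vectors whose entries vanish outside $C$.

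\subsection{Parallel operators}
\label{Subsec: parallel}
Let $D=\End(eU)\times\End((1-e)U)$ be the centralizer of $e$ in $\End U$. Whenever $\dist(u,v)\le5$, fix a shortest walk from $u$ to $v$. Let $t_{uv}$ and $s_{uv}$ be the values of $t$ and $s$ at its holonomy.

By Lemmas~\ref{Lem: unitriangular},~\ref{Lem: group}(ii) and~\ref{Lem: graph}(ii), the values of $t$ and $s$ at the holonomy of a closed walk of length at most 15 are linear combinations of $1$ and $e$. Therefore, if the pairwise distances between $u,v,w$ are at most 5, then
\begin{equation}
\label{cocycle}
t_{uv}+t_{vw}-t_{uw}\quad\text{and}\quad s_{uv}+s_{vw}-s_{uw}\quad\text{commute with}\ D.
\end{equation}

By an \emph{operator} we now mean a linear map $r$ on $A$ that acts on the component at each vertex $v$ by a matrix
$$
r_v=\begin{pmatrix}\delta&0&0\\ \lambda_v&\delta&0\\ \nu_v&\mu_v&\delta\end{pmatrix},
$$
where $\lambda_v,\mu_v,\nu_v\in\End U$ and the \emph{diagonal} $\delta\in D$ does not depend on $v$. Every operator preserves $A(C)$ for each closed set $C$.

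Let $E$ be a set of positions. Put
$$
E_{12}=\{v\mid(v,1),(v,2)\in E\},\quad E_{23}=\{v\mid(v,2),(v,3)\in E\},\quad E_{123}=E_{12}\cap E_{23}.
$$
An operator $r$ is \emph{parallel on} $E$ if the following hold:
\begin{itemize}
\item[(a)] $\lambda_v=\lambda_u+t_{uv}\delta-\delta t_{uv}$ for all $u,v\in E_{12}$ with $\dist(u,v)\le2$;
\item[(b)] $\mu_v=\mu_u+s_{uv}\delta-\delta s_{uv}$ for all $u,v\in E_{23}$ with $\dist(u,v)\le5$;
\item[(c)] $r_vg_{uv}=g_{uv}r_u$ for all adjacent $u,v\in E_{123}$.
\end{itemize}
For adjacent $u$ and $v$, the equations in (a) and~(b) are precisely the entries $(2,1)$ and $(3,2)$ of the equation in~(c). An operator parallel on $E$ is parallel on every subset of $E$. We say that two operators \emph{agree on} $E$ if they have the same diagonal, the same $\lambda_v$ for $v\in E_{12}$, the same $\mu_v$ for $v\in E_{23}$ and the same $\nu_v$ for $v\in E_{123}$.

For a closed set $C$, let $R_C$ be the set of operators parallel on $C\setminus\sh C$.

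\begin{lemma}
\label{Lem: extension}
Let $C$ be closed and $E\subseteq C\setminus\sh C$. Every operator parallel on $E$ agrees on $E$ with some operator from $R_C$.
\end{lemma}

\begin{proof}
Put $W=C\setminus\sh C$. No position of $W$ lies in the shadow of a position of $W$. This has three consequences. First, no two vertices of $W_{12}$ are at distance 3 or~4, so the relation $\dist(u,v)\le2$ is an equivalence on $W_{12}$. Second, all distances within $W_{23}$ are at most~5. Third, different vertices of $W_{123}$ are adjacent.

We modify the given operator $r$, keeping its diagonal. In each equivalence class of $W_{12}$ choose a vertex $u$, taking it from $E_{12}$ if the class meets $E_{12}$. Keep $\lambda_u$ and redefine $\lambda_v$ on the rest of the class by the formula in~(a). By~\eqref{cocycle}, the formula then holds for every pair in the class. Since $r$ is parallel on $E$, no $\lambda_v$ with $v\in E_{12}$ has changed. Treat the entries $\mu_v$ on the single class $W_{23}$ in the same way. Now (a) and~(b) hold on $W$.

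If $W_{123}\ne\varnothing$, choose $u\in W_{123}$, taking it from $E_{123}$ if possible. For the other $v\in W_{123}$, replace the current matrix $r_v$ by $g_{uv}r_ug_{uv}^{-1}$. In view of (a) and~(b), only the entry $\nu_v$ can change. If $v\in E_{123}$, then nothing changes, because $r_u$ and $r_v$ are still the original matrices and satisfy~(c). Since the connection is flat, (c) now holds for all pairs in $W_{123}$.
\end{proof}

\subsection{The lattice $L$}
\label{Subsec: L}
For a closed set $C$, put
$$
L_C=\{V\in\Sub(A)\mid A(\sh C)\subseteq V\subseteq A(C)\ \text{and}\ rV\subseteq V\ \text{for all}\ r\in R_C\}.
$$
This is a sublattice of $\Sub(A)$. Let $L=\bigcup_{C\in\mathcal D}L_C$. Thus $L$ is assembled from overlapping pieces, in the spirit of Herrmann's glued sums~\cite{Herrmann-73}.

\begin{lemma}
\label{Lem: sublattice}
The set $L$ is a sublattice of $\Sub(A)$.
\end{lemma}

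\begin{proof}
Let $C\subseteq C'$ be closed sets and $E=C\setminus\sh C'$. Then $E$ is contained in both $C\setminus\sh C$ and $C'\setminus\sh C'$. By Lemma~\ref{Lem: extension}, every operator from $R_C$ agrees on $E$ with one from $R_{C'}$, and conversely.

If operators $r$ and $r'$ agree on $E$, then
\begin{equation}
\label{difference}
(r-r')A(C)\subseteq A(\sh C').
\end{equation}
Indeed, let $(v,i)\in C$ and $(v,j)\notin\sh C'$, where $i<j$. Since $C$ and $\sh C'$ are closed, all positions $(v,k)$ with $i\le k\le j$ lie in $E$. So the entry $(j,i)$ of $r_v-r'_v$ is zero.

Let $V\in L_C$ and $r'\in R_{C'}$. Choose $r\in R_C$ that agrees with $r'$ on $E$. By~\eqref{difference}, $r'V\subseteq V+A(\sh C')$. Therefore
\begin{equation}
\label{up}
V+A(\sh C')\in L_{C'}.
\end{equation}
Next, let $V'\in L_{C'}$ and $r\in R_C$. Choose $r'\in R_{C'}$ that agrees with $r$ on $E$. Then $r(V'\cap A(C))\subseteq r'V'+A(\sh C')\subseteq V'$. Therefore
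\begin{equation}
\label{down}
V'\cap A(C)\in L_C.
\end{equation}

Now let $V_1\in L_{C_1}$ and $V_2\in L_{C_2}$. Put $C^+=C_1\cup C_2$ and $C^-=C_1\cap C_2$. Since $\sh C^+=\sh C_1\cup\sh C_2$, we obtain from~\eqref{up} and~\eqref{down} that
\begin{align*}
V_1+V_2&=(V_1+A(\sh C^+))+(V_2+A(\sh C^+))\in L_{C^+},\\
V_1\cap V_2&=(V_1\cap A(C^-))\cap(V_2\cap A(C^-))\in L_{C^-}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{Lem: size}
$|L|\le p^{39|P|^2}$.
\end{lemma}

\begin{proof}
The lattice $L_C$ is isomorphic to the submodule lattice of $A(C)/A(\sh C)$ over the $\mathbb F_p$-algebra generated by $R_C$. Add the positions of $C\setminus\sh C$ to $\sh C$ one at a time, in order of decreasing second coordinate. This gives a chain of submodules with at most $3|P|$ factors. Each factor is a copy of $U$ on which an operator acts by its diagonal.

By Lemma~\ref{Lem: extension} with $E=\varnothing$, every $\delta\in D$ is the diagonal of an operator from $R_C$. Each of $eU$ and $(1-e)U$ is either zero or a simple $D$-module with endomorphism ring $\mathbb F_p$. So our module has length at most $\ell=6|P|$, and all its composition factors have endomorphism ring $\mathbb F_p$.

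Consider any submodule. Its quotient by its radical is a direct sum of simple modules, with multiplicities $k_1,k_2,\dots$ of sum at most $\ell$. Hence it has
$$
\sum_i\frac{p^{k_i}-1}{p-1}\le p^\ell-1
$$
maximal submodules. Every submodule is reached from the whole module by passing to a maximal submodule at most $\ell$ times. Thus $|L_C|\le p^{\ell^2}=p^{36|P|^2}$. There are at most $2^{3|P|}$ closed sets, and the bound follows.
\end{proof}

\subsection{A configuration in $L$}
\label{Subsec: configuration in L}
For $f\in F$, let $f^{(v)}\in A$ have component $f$ at $v$ and zero components elsewhere.

\begin{lemma}
\label{Lem: configuration}
The homomorphism $C\mapsto A(C)$ and the subspaces
\begin{align*}
d_i&=\Bigl\{\mathbf a\in A(Z_{i-1})\Bigm|\sum_{v\in P}\mathbf a_{v,i}=0\Bigr\},\\
h_{uv}&=\{f^{(u)}-(g_{uv}f)^{(v)}\mid f\in F\}+A(N_u\cup N_v),\\
h'_{uv}&=\{f^{(u)}-(g_{uv}f)^{(v)}\mid f\in F^1\}+A(N'_u\cup N'_v)
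\end{align*}
form a $\varphi$-configuration in $L$.
\end{lemma}

\begin{proof}
\emph{Membership in $L$.} Clearly, $A(C)\in L_C$. We have $d_i\in L_{Z_{i-1}}$, because $\sh Z_{i-1}\subseteq Z_i$ and the diagonal of an operator is the same at all vertices. For $C=X_u\cup X_v$ we have $\sh C=N_u\cup N_v$ and $C\setminus\sh C=\{u,v\}\times\{1,2,3\}$. So $h_{uv}\in L_C$ by~(c). For $C=X'_u\cup X'_v$ we have $\sh C=N'_u\cup N'_v$ and $C\setminus\sh C=\{u,v\}\times\{2,3\}$. Condition~(b) says that $r_vg_{uv}$ and $g_{uv}r_u$ coincide on $F^1$, so $h'_{uv}\in L_C$.

\smallskip

\emph{Conditions \eqref{C1}--\eqref{C5}.} The conditions \eqref{C1} and~\eqref{C5} are evident. Consider the map $\psi(\mathbf a)=\mathbf a_u+g_{vu}\mathbf a_v$ from $A$ to $F$. It vanishes on $h_{uv}$, sends $z_i$ into $F^i$, and equals $\mathbf a_u$ for $\mathbf a\in x_u$. This proves~\eqref{C2}. For $\mathbf a\in y_{u,i}+y_{v,i}$, the $i$th entry of $\psi(\mathbf a)$ is $\mathbf a_{u,i}+\mathbf a_{v,i}$. This proves the first part of~\eqref{C4}, and the second part is clear. By flatness, the map $\mathbf a\mapsto\mathbf a_u+g_{vu}\mathbf a_v+g_{wu}\mathbf a_w$ vanishes on $h_{uv}+h_{vw}+h_{wu}$ for a triangle $u,v,w$. It equals $\mathbf a_u$ on $x_u$, which gives~\eqref{C3}.

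\smallskip

\emph{Conditions \eqref{S1}--\eqref{S4}.} Let $v_0,\dots,v_4$ be one of the three squares and $Q$ its vertex set. Put $g_j=g_{v_{j-1}v_j}$ and $g=g_4g_3g_2g_1$. Let $H$ be either $F^1$ or $F/F^2$, and put
$$
\Delta_j=\{f^{(v_{j-1})}-(g_jf)^{(v_j)}\mid f\in H\}\subseteq H^Q.
$$
Comparing components at $v_1$, $v_2$ and $v_3$, we see that:
\begin{itemize}
\item[($*$)] a vector $f^{(v_0)}$ lies in $\Delta_1+\Delta_2+\Delta_3+\Delta_4$ if and only if $f\in(1-g)H$;
\item[($**$)] the component at $v_0$ of any vector from $(\Delta_1+\Delta_2)\cap(\Delta_3+\Delta_4)$ is fixed by $g$.
\end{itemize}
By Lemmas~\ref{Lem: group}(ii) and~\ref{Lem: graph}(i), the pair $(t(g),s(g))$ equals $(1,0)$, $(0,1)$ and $(e,0)$ for $Q_1$, $Q_2$ and $Q_3$, respectively.

First take $H=F^1$. The projection of $A$ onto the positions $Q\times\{2,3\}$ kills $n'_v$ for all $v\in Q$ and maps $h'_j$ onto $\Delta_j$. For $Q_1$, the map $g$ is the identity on $F^1$. By~($*$), a vector in the left-hand side of~\eqref{S1} has zero component at $v_0$, and so lies in $n'_{v_0}$. For $Q_2$, the fixed vectors of $g$ in $F^1$ lie in $F^2$. By~($**$), a vector in the left-hand side of~\eqref{S3} has its component at $v_0$ in $F^2$, and so lies in $z_2$.

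Now take $H=F/F^2$. The projection onto the positions $Q\times\{1,2\}$ maps $h_j$ onto $\Delta_j$. Its kernel on $z_2+\sum_{v\in Q}x_v$ is $z_2+\sum_{v\in Q}n_v$, which lies in the right-hand side of~\eqref{S2}. For $Q_1$ we have $(1-g)H=F^1/F^2$, so~($*$) gives~\eqref{S2}. For $Q_3$, statement~($**$) shows that every vector $\mathbf a$ in the right-hand side of~\eqref{S4} satisfies $e\mathbf a_{v_0,1}=0$. As $e\ne0$, some vector of $x_{v_0}$ violates this equality, and~\eqref{S4} holds.
\end{proof}

Lemmas~\ref{Lem: sublattice}--\ref{Lem: configuration} prove Proposition~\ref{Prop: subspaces}.

\section{Proof of main results}
\label{Sec: proof of main results}

\begin{proof}[Proof of Theorem~\ref{Th: linear}]
It suffices to prove the second assertion. Suppose that such an algorithm exists. Given a quasi-identity $\varphi$, construct the graph $\Gamma$. Then list, up to isomorphism, all lattices that have at most $p^{39|P|^2}$ elements and contain a $\varphi$-configuration. Run the algorithm on this finite list, and accept $\varphi$ if at least one lattice is accepted.

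If $\varphi$ fails in a finite semigroup, then by Proposition~\ref{Prop: subspaces} the list contains a lattice embeddable in some $\Sub(\mathbb F_p^n)$. So $\varphi$ is accepted. If $\varphi$ holds in all semigroups, then by Proposition~\ref{Prop: non-linear} no lattice on the list is linear. So $\varphi$ is rejected. This contradicts Lemma~\ref{Lem: Gurevich}.
\end{proof}

To pass to varieties, we need subspace lattices of all dimensions over one fixed field inside lattices of group varieties. The method of obtaining group varieties from invariant subspaces of free Lie algebras is classical; see Higman~\cite{Higman-67}.

\begin{lemma}
\label{Lem: group varieties}
For every $n\ge1$, the lattice $\Sub(\mathbb F_p^n)$ embeds in the subvariety lattice of a group variety of finite exponent.
\end{lemma}

\begin{proof}
Let $\Phi$ be the free group of countably infinite rank and $\Phi=\Phi_1\supseteq\Phi_2\supseteq\cdots$ its Zassenhaus $p$-series. Its terms are fully invariant, and each $\Phi/\Phi_k$ has finite exponent. By Lazard~\cite{Lazard-54}, $\bigoplus_k\Phi_k/\Phi_{k+1}$ is the free restricted Lie algebra over $\mathbb F_p$ on the space $\Phi/\Phi_2$. So it contains the free Lie algebra $\Lambda=\bigoplus_k\Lambda_k$ on that space, and every endomorphism of $\Phi$ induces a graded endomorphism of $\Lambda$.

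Choose bases $\mathcal A$ of $\Lambda_2$ and $\mathcal B$ of $\Lambda_3$. By Shirshov's theorem~\cite{Shirshov-53}, homogeneous elements of $\Lambda$, none of which lies in the subalgebra generated by the others, generate a subalgebra freely. This applies to $\mathcal A\cup\mathcal B$, since brackets of its elements have degree at least~4. By Lazard's elimination theorem (see~\cite[Theorem~0.6]{Reutenauer-93}), the left-normed Lie products $[a,b_1,\dots,b_j]$ with $a\in\mathcal A$, $b_i\in\mathcal B$ and $j\ge0$ are, in turn, free generators of a subalgebra.

Put $T=\Lambda_2\otimes\Lambda_2\otimes\Lambda_3^{\otimes2n}$ and $k=6n+4$. For $0\le j<n$, define a linear map $T\to\Lambda_k$ by
$$
a\otimes a'\otimes b_1\otimes\cdots\otimes b_{2n}\mapsto\bigl[[a,b_1,\dots,b_j],[a',b_{j+1},\dots,b_{2n}]\bigr].
$$
These $n$ maps send the basis tensors to brackets of pairwise different two-element sets of free generators. Such brackets are linearly independent. So together the maps give an injection $\mathbb F_p^n\otimes T\to\Lambda_k$. Each of them commutes with the graded endomorphisms of $\Lambda$. Hence, for every subspace $W$ of $\mathbb F_p^n$, the image of $W\otimes T$ corresponds to a fully invariant subgroup of $\Phi$ between $\Phi_{k+1}$ and $\Phi_k$.

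We have embedded $\Sub(\mathbb F_p^n)$ in the lattice of fully invariant subgroups of $\Phi$ containing $\Phi_{k+1}$. That lattice is dual to the subvariety lattice of the variety generated by $\Phi/\Phi_{k+1}$. It remains to note that $\Sub(\mathbb F_p^n)$ is self-dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th: varieties}]
We first check that the dual of each lattice of varieties in (i)--(iii) is linear. For (i) and~(iii), this follows from the anti-isomorphism between subvarieties and fully invariant congruences on the free object of countably infinite rank.

Let $\mathbf V$ be an almost $fi$-permutable monoid variety. If $\mathbf V$ consists of groups, then it is $fi$-permutable. Otherwise it contains the variety $\mathbf{SL}$ of semilattice monoids~\cite[Lemma~2.3]{Gusev-Vernikov-21}, which is an atom and a neutral element of the lattice of monoid varieties~\cite[Theorem~1.1]{Gusev-18}. Hence the map $\mathbf X\mapsto(\mathbf X\wedge\mathbf{SL},\mathbf X\vee\mathbf{SL})$ embeds the subvariety lattice of $\mathbf V$ in the product of a 2-element chain and the interval $[\mathbf{SL},\mathbf V]$. The dual of this interval is linear by almost $fi$-permutability, and so is the dual of the product.

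A group variety of finite exponent is also a monoid variety with the same subvarieties, and it is $fi$-permutable. By Lemma~\ref{Lem: group varieties} and the self-duality of $\Sub(\mathbb F_p^n)$, the dual of every sublattice of $\Sub(\mathbb F_p^n)$ has all three properties.

Thus a decision procedure for any of the properties, applied to the dual of its input, would accept all lattices embeddable in some $\Sub(\mathbb F_p^n)$ and reject all non-linear lattices. This contradicts Theorem~\ref{Th: linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: classes}]
In~(i), let $p$ be the characteristic of the field. Each lattice $\Sub(\mathbb F_p^n)$ embeds in a member of each of the classes, with or without the finiteness requirement; for~(i), extend scalars. The classes (i)--(iv) consist of linear lattices, so Theorem~\ref{Th: linear} applies directly.

The Arguesian identity can be checked in a finite lattice. So for~(v) it suffices to show that a finite Arguesian sublattice $M$ of a complemented modular lattice is linear. By Frink's theorem~\cite{Frink-46}, $M$ embeds in a product of subspace lattices of irreducible projective spaces, and finitely many factors suffice. A factor of length at least~4 is the subspace lattice of a vector space over a division ring, hence is linear. The image of $M$ in any other factor is an Arguesian lattice of length at most~3, hence is linear by~\cite{Jonsson-59b}. Therefore $M$ is linear.
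\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: finite sets}]
(i) If $f$ existed, the search for a type~1 representation of $M$ on at most $f(|M|)$ points would contradict Theorem~\ref{Th: linear}.

\smallskip

(ii) Embeddability of a finite lattice $M$ in a subspace lattice over $\mathbb F_p$ is the satisfiability of a first-order sentence computable from $M$. The sentence describes a vector space with $|M|$ distinguished subspaces. Suppose that~(ii) is false. Given $M$, search in parallel for a refutation of this sentence and for a type~1 representation of $M$ on a finite set. By the completeness theorem and our assumption, one of the searches succeeds. Accept $M$ exactly when the second search succeeds first. This algorithm contradicts Theorem~\ref{Th: linear}.
\end{proof}

\section{Weaker forms of permutability and related questions}
\label{Sec: related}

Two equivalences \emph{$n$-permute} if their two alternating products of $n$ factors coincide. J\'onsson~\cite{Jonsson-53} proved that the lattices representable by pairwise 3-permuting equivalences are exactly the modular ones, and that every lattice is representable by pairwise 4-permuting equivalences. So for $n\ge3$ the analog of our problem is decidable, and $n=2$ is the only undecidable level. Its degree of unsolvability is easy to determine.

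\begin{remark}
\label{Rem: degree}
Linearity of finite lattices is Turing equivalent to the halting problem.
\end{remark}

\begin{proof}
Linearity of a given finite lattice is the satisfiability of a first-order sentence about finitely many binary relations. Hence the non-linear finite lattices form a recursively enumerable set. Conversely, Propositions~\ref{Prop: non-linear} and~\ref{Prop: subspaces} show that $\varphi$ fails in some semigroup if and only if the list in the proof of Theorem~\ref{Th: linear} contains a linear lattice. So the uniform word problem for semigroups, and with it the halting problem, reduces to linearity.
\end{proof}

The length of our lattices grows with $\varphi$, while linearity is decidable for lattices of length at most~4 by~\cite{Jonsson-59b}. This suggests the following question.

\begin{problem}
\label{Prob: length}
Is there an integer $k$ such that linearity is undecidable for finite lattices of length at most $k$?
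\end{problem}

Finally, the absence of a $\varphi$-configuration is expressed by a lattice quasi-identity. Our argument therefore does not settle whether the set of \emph{identities} of linear lattices is decidable, that is, the word problem for free linear lattices considered in~\cite{Haiman-85}.

\end{document}
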